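\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\rankone}[2]{|{#1}\rangle \langle{#2}|}

\begin{document}
\title{Quantum relations from completely positive maps: regularity and confusability graphs}
\author{Claude}
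\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normal completely positive map between von Neumann algebras determines a quantum relation, and hence a confusability graph. Over finite-dimensional algebras all quantum relations, and all quantum graphs, occur in this way. We determine how far these facts extend. Every quantum graph over $M$ is the confusability graph of a normal unital completely positive map if and only if $M$ is a countable direct sum of type I factors with separable preduals. For algebras on separable Hilbert spaces, a quantum relation from $M$ to $N$ comes from a normal completely positive map exactly when it is spanned by ``regular'' operators, which are defined by a norm inequality. All relations do so if and only if $M$ is atomic or $N$ is a direct sum of matrix algebras. Regularity also decides which finitely colourable quantum graphs are confusability graphs, by a Fock space construction. Finally, we characterise the relations of unital maps, with an explicit test in the case of quantum sets.
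\end{abstract}

\section{Introduction}

A noisy channel has a \emph{confusability graph}, in which two inputs are joined when they can lead to the same output. The analogue for a quantum channel is an operator system, \cite{DSW}. Weaver placed both inside a single theory: a \emph{quantum relation} over a von Neumann algebra $M\subseteq\mc B(H)$ is a weak$^*$-closed $M'$-bimodule in $\mc B(H)$, and a \emph{quantum graph} is a quantum relation which is self-adjoint and contains $1$, see \cite{WeaverRel, WeaverGraphs}.

Daws, \cite{Daws}, has developed the theory of quantum relations between two arbitrary von Neumann algebras. Extending work of Kornell, \cite{KornellFun, KornellSets}, he shows in \cite[Theorem~3.12]{Daws} that normal $*$-homomorphisms $\theta\colon N\to M$ correspond to the relations $V$ with $V\circ V^*\subseteq N'$. He then attaches a relation $V^\theta$ to any normal completely positive (CP) map $\theta$, in such a way that $V^{\theta*}\circ V^\theta$ is the confusability graph of $\theta$. Which relations, and which graphs, are obtained?

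Duan, \cite[Lemma~2]{Duan}, proved that every quantum graph over a matrix algebra comes from a unital CP (UCP) map. Verdon, \cite[Proposition~3.12]{Verdon}, proved this for all finite-dimensional algebras; see also \cite[Proposition~6.7]{KL}. Yashin, \cite{Yashin}, treated $\mc B(H)$ for separable $H$, and suggested that separability might be unnecessary. For finite-dimensional algebras, Daws shows that every relation has the form $V^\theta$, and describes the confusability graphs of non-unital maps by an order condition, \cite[Corollary~5.15, Theorem~5.21]{Daws}. He asks about more general algebras, and for a description of the relations of UCP maps.

Our main result, Theorem~\ref{thm:main}, gives the exact range of validity of these realisation theorems for graphs, with no prior assumption on the algebra: \emph{every quantum graph over $M$ is a confusability graph if and only if $M$ is atomic and has separable predual}. For such $M$ the order condition of Daws, imposed on a dense subspace, continues to describe the graphs of non-unital maps. For every other $M$ it does not. The companion result for relations is Theorem~\ref{thm:full}.

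The tool behind both results is the class of \emph{regular} operators, introduced in Section~\ref{sec:regular}. These play the part that Arveson's pseudo-integral operators, \cite{Arveson}, play for commutative algebras. In Section~\ref{sec:relations} we use them to identify the relations of normal CP and UCP maps between arbitrary von Neumann algebras, Theorem~\ref{thm:relations}. This extends the description of the relations of homomorphisms in \cite[Theorem~3.12]{Daws}. When $M$ is a direct sum of matrix algebras we give a more explicit test in the unital case, Theorem~\ref{thm:unital}, which answers the questions raised after \cite[Remark~4.12]{Daws} and in \cite[Remark~5.17]{Daws}.

Section~\ref{sec:graphs} contains the positive results on graphs. Over any algebra on a separable Hilbert space, a quantum graph spanned by self-adjoint regular operators is a confusability graph, and for finitely colourable graphs the converse holds, Theorem~\ref{thm:graphs}. The argument of \cite{KL} depends on a normal conditional expectation $\mc B(H)\to M$. We use instead the operator-valued semicircular elements of Shlyakhtenko, \cite{Shl}.

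Section~\ref{sec:examples} gives the counterexamples. Two of them adapt the classical failures of spectral synthesis due to Schwartz, \cite{Schwartz}, and Malliavin, \cite{Malliavin}. The idea of transferring such failures to bimodules is Arveson's, \cite{Arveson}; for the link with linear operator equations see Shulman and Turowska, \cite{ST}. In Section~\ref{sec:main} we transport the examples to general algebras and prove the two classification theorems.

\subsection{Notation}\label{sec:notation}

Throughout, $M\subseteq\mc B(H)$ and $N\subseteq\mc B(K)$ are von Neumann algebras, and inner products are linear on the right. We write $[X]$ for the weak$^*$-closed linear span of a set $X$ of operators, and say that $X$ \emph{spans} $[X]$. If $H$ and $K$ are separable then the closed balls of $\mc B(H,K)$ are weak$^*$-compact and metrisable, so every set has a countable subset with the same span. An algebra is \emph{atomic} if it is a direct sum of type I factors.

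A quantum relation from $M$ to $N$ is a weak$^*$-closed subspace $V\subseteq\mc B(H,K)$ with $N'VM'\subseteq V$. Composition is $V\circ W=[VW]$. We use the following facts from \cite{Daws}.
\begin{enumerate}[(D1)]
\item A normal CP map $\theta\colon N\to M$ has a Kraus representation $\theta(y)=\sum_i b_i^*yb_i$. The space $V^\theta=[\bigcup_i N'b_i]$ is a quantum relation from $M$ to $N$, independent of the Kraus representation (Theorem~4.2 and Proposition~4.10).
\item $V^{\theta_2\circ\theta_1}=V^{\theta_1}\circ V^{\theta_2}$, and $V^{\id_M}=M'$ (Proposition~4.9).
\item If $\sigma\colon N\to\mc B(L)$ is a normal unital $*$-homomorphism then $V^\sigma=\{x\in\mc B(L,K): yx=x\sigma(y)\ (y\in N)\}$. We have $V^\sigma\circ V^{\sigma*}\subseteq N'$ and $V^{\sigma*}\circ V^\sigma=\sigma(N)'$ (Propositions~3.4 and~4.7, and Lemma~3.9).
\item Let $\theta=v^*\sigma(\cdot)v$, with $v\colon H\to L$, be the minimal Stinespring dilation of a normal CP map $\theta\colon N\to M$. There is a normal unital $*$-homomorphism $\rho\colon M'\to\sigma(N)'$ with $\rho(a)v=va$. There is also an isometry $\iota\colon L\to K\otimes\ell^2(I)$, for some set $I$, with $\iota\sigma(y)=(y\otimes1)\iota$ (see the discussion before Theorem~4.2).
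\end{enumerate}
The \emph{confusability graph} of $\theta$ is $S^\theta=V^{\theta*}\circ V^\theta$; we use this name also when $\theta$ is not unital. Suppose that $\theta=v^*\sigma(\cdot)v$ for any normal unital representation $\sigma$. The formula in (D1) does not involve $M$, so we may apply (D2) to $\sigma$ followed by $T\mapsto v^*Tv$. This gives
\begin{equation}\label{eq:dilation}
V^\theta=[V^\sigma v],\qquad S^\theta=[v^*\sigma(N)'v].
\end{equation}

\section{Regular operators}\label{sec:regular}

We first want to recognise a Kraus operator without being given the CP map.

\begin{definition}
An operator $b\in\mc B(H,K)$ is \emph{regular from $M$ to $N$} if the linear map
\[ u_b\colon y\otimes a\mapsto yba \qquad (y\in N,\ a\in M') \]
extends to a completely bounded map $N\otimes_{\max}M'\to\mc B(H,K)$. We then set $\|b\|_\reg=\|u_b\|_\cb$. A quantum relation is \emph{regular} if it is spanned by regular operators.
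\end{definition}

The regular operators form a linear space. The name is borrowed from the theory of order bounded operators between $L^2$-spaces. We shall use the following standard form of the representation theorem for completely bounded maps several times.

\begin{lemma}\label{lem:cb}
Let $C$ be a unital $C^*$-algebra and $u\colon C\to\mc B(H,K)$ a completely bounded map. There are a unital representation $\tau\colon C\to\mc B(L)$ and operators $v\colon H\to L$, $w\colon K\to L$, of norm at most $\|u\|_\cb^{1/2}$, such that $u=w^*\tau(\cdot)v$ and both $\tau(C)vH$ and $\tau(C)wK$ are total in $L$. If $H=K$ and $u$ is CP, we may take $w=v$.

Let $c_0\in C$. If $a\in\mc B(H)$ satisfies $u(cc_0)=u(c)a$ for all $c$, then $\tau(c_0)v=va$. If $y\in\mc B(K)$ satisfies $u(c_0c)=yu(c)$ for all $c$, then $w^*\tau(c_0)=yw^*$.
\end{lemma}
\begin{proof}
Apart from totality, the factorisation is \cite[Theorem~8.4]{Paulsen}. Compress first to the closed span of $\tau(C)vH$, and then, with the new $w$, to the closed span of $\tau(C)wK$. Both subspaces reduce $\tau$, so $u$ is unchanged, and afterwards both sets are total. The CP case is Stinespring's theorem. If $u(cc_0)=u(c)a$ for all $c$, then $w^*\tau(c)(\tau(c_0)v-va)=0$ for all $c$, and totality gives $\tau(c_0)v=va$. The last claim is symmetric.
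\end{proof}

\begin{proposition}\label{prop:regular}
For $b\in\mc B(H,K)$ the following are equivalent:
\begin{enumerate}[(1)]
\item\label{reg:one} $b$ is regular from $M$ to $N$;
\item\label{reg:two} there are commuting normal unital representations $\sigma$ of $N$ and $\rho$ of $M'$ on a Hilbert space $L$, and operators $v\colon H\to L$, $w\colon K\to L$, with
\[ b=w^*v,\qquad \rho(a)v=va\quad(a\in M'),\qquad \sigma(y)w=wy\quad(y\in N); \]
\item\label{reg:three} there is a normal CP map $\theta\colon N\to M$ such that $y\mapsto\theta(y)-b^*yb$ is CP.
\end{enumerate}
In \ref{reg:two} we may arrange that $\|v\|,\|w\|\leq\|b\|_\reg^{1/2}$ and that $\rho(M')wK$ is total in $L$. Moreover, $b$ is regular from $M$ to $N$ if and only if $b^*$ is regular from $N'$ to $M'$.
\end{proposition}
\begin{proof}
Assume \ref{reg:one}. Apply Lemma~\ref{lem:cb} to $u_b$, and put $\sigma(y)=\tau(y\otimes1)$ and $\rho(a)=\tau(1\otimes a)$. The lemma gives the displayed relations and the norm bounds, and shows that $\sigma(N)vH$ and $\rho(M')wK$ are total. Since $\rho(a)\sigma(y)v\xi=\sigma(y)va\xi$, the map $\rho$ is strongly continuous on bounded sets, and hence normal. The same argument applies to $\sigma$. So \ref{reg:two} holds, with the extra properties.

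Assume \ref{reg:two}. Then $yba=w^*\sigma(y)\rho(a)v$, so \ref{reg:one} holds, with $\|b\|_\reg\leq\|v\|\|w\|$. Also $\theta(y)=\|w\|^2v^*\sigma(y)v$ commutes with $M'$, and
\[ \theta(y)-b^*yb=v^*\sigma(y)\big(\|w\|^2-ww^*\big)v. \]
This is CP because $\|w\|^2-ww^*$ is a positive element of $\sigma(N)'$. So \ref{reg:three} holds.

Assume \ref{reg:three}, and take $\sigma,\rho,v$ as in (D4). For finite families $y_j\in N$ and $\xi_j\in H$ we have $\|\sum_j y_jb\xi_j\|\leq\|\sum_j\sigma(y_j)v\xi_j\|$. Thus $\sigma(y)v\xi\mapsto yb\xi$ defines a contraction $x\in V^\sigma$, and \ref{reg:two} holds with $w=x^*$.

The final claim follows by exchanging $(\sigma,w)$ and $(\rho,v)$ in \ref{reg:two}.
\end{proof}

\section{Relations from completely positive maps}\label{sec:relations}

The relation of the map $\theta$ in Proposition~\ref{prop:regular}\ref{reg:three} may be much larger than the bimodule generated by $b$. We now show that $\theta$ can be chosen so that the two agree. It is useful to treat families at the same time. A \emph{regular column} is an operator $b\colon H\to K\otimes\ell^2(I)$ which is regular from $M$ to $N\otimes1$. Its entries $b_i\in\mc B(H,K)$ are defined by $b\xi=\sum_i b_i\xi\otimes\delta_i$.

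\begin{lemma}\label{lem:column}
Let $b$ be a regular column. There is a normal CP map $\theta\colon N\to M$ with $V^\theta=[\bigcup_iN'b_iM']$. If $b$ is an isometry and $\|b\|_\reg\leq1$, then $\theta$ can be chosen unital.
\end{lemma}
\begin{proof}
Write $b=w^*v$ as in Proposition~\ref{prop:regular}, with the extra properties stated there, and regard $\sigma$ as a representation of $N$. Then $\theta=v^*\sigma(\cdot)v$ is a normal CP map $N\to M$. Put $w_i\eta=w(\eta\otimes\delta_i)$, so that $b_i=w_i^*v$, and let
\[ W=\lin\{y'w_i^*\rho(a):y'\in N',\ a\in M',\ i\in I\}\subseteq V^\sigma. \]
We have $WW^*\subseteq N'$ and $N'W\subseteq W$, so $\lin W^*W$ is a $*$-algebra. It acts non-degenerately on $L$, because the vectors $\rho(a)w_i\eta$ are total. Hence $1\in[W^*W]$. For $x\in V^\sigma$ we have $xW^*\subseteq N'$, and so $x\in[xW^*W]\subseteq[W]$. Therefore $V^\sigma=[W]$, and \eqref{eq:dilation} gives $V^\theta=[Wv]=[\bigcup_iN'b_iM']$.

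If $\|b\|_\reg\leq1$ then $v$ and $w$ are contractions. If also $w^*v$ is an isometry, then so is $v$, and $\theta(1)=1$.
\end{proof}

\begin{theorem}\label{thm:relations}
Let $V$ be a quantum relation from $M$ to $N$.
\begin{enumerate}[(1)]
\item\label{rel:one} $V$ is regular if and only if $V=[\bigcup_jV^{\theta_j}]$ for some family of normal CP maps $\theta_j\colon N\to M$.
\item\label{rel:two} If $H$ and $K$ are separable, then $V$ is regular if and only if $V=V^\theta$ for a normal CP map $\theta\colon N\to M$.
\item\label{rel:three} For arbitrary $H$ and $K$, we have $V=V^\theta$ for a normal CP map $\theta$ if and only if $V=[\bigcup_iN'b_iM']$ for a regular column $b$. The map can be chosen unital if and only if $b$ can be chosen isometric with $\|b\|_\reg\leq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\theta$, use (D4) and set $b=\iota v$. Proposition~\ref{prop:regular}\ref{reg:two}, with $w=\iota^*$, shows that $b$ is a regular column with $\|b\|_\reg\leq\|v\|$, and likewise that each entry $b_i$ is regular. The entries are Kraus operators for $\theta$, so $V^\theta=[\bigcup_iN'b_i]=[\bigcup_iN'b_iM']$. If $\theta$ is unital then $v$ and $b$ are isometries. Together with Lemma~\ref{lem:column}, this proves \ref{rel:three}.

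For $y'\in N'$ we have $u_{y'b_i}=y'u_{b_i}$, so $y'b_i$ is regular. Thus every $V^\theta$ is regular, and so is the span of any family of such relations. Conversely, Lemma~\ref{lem:column} gives, for each regular $b\in V$, a normal CP map $\theta_b$ with $b\in V^{\theta_b}\subseteq V$. This proves \ref{rel:one}.

In the separable case a regular $V$ is spanned by a sequence of regular operators $b_n$. Choose $t_n>0$ with $\sum_nt_n\|\theta_{b_n}\|<\infty$, and put $\theta=\sum_nt_n\theta_{b_n}$. By (D1), $V^\theta=[\bigcup_nV^{\theta_{b_n}}]=V$.
\end{proof}

\begin{remark}
Suppose that $V\circ V^*\subseteq N'$, as in \cite[Theorem~3.12]{Daws}. For $b\in V$, the map $a\mapsto bab^*$ is then a normal CP map $M'\to N'$. So $b^*$ is regular from $N'$ to $M'$, and therefore every element of $V$ is regular.
\end{remark}

\subsection{Unital maps}

If $\theta$ is unital then $1\in V^{\theta*}\circ V^\theta$, but this condition does not characterise the relations of UCP maps, even for $M=N=\mathbb M_2$, see \cite[Remark~4.11]{Daws}. For direct sums of matrix algebras, that is, for the quantum sets of \cite{KornellSets}, convex duality supplies the missing condition.

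\begin{theorem}\label{thm:unital}
Let $M=\bigoplus_k\mathbb M_{n(k)}$ act on $\bigoplus_k\mathbb C^{n(k)}$, and let $K$ be separable. Let $V$ be a quantum relation from $M$ to $N$, and let $V_k\subseteq\mc B(\mathbb C^{n(k)},K)$ be its restriction to the $k$th summand. The following are equivalent:
\begin{enumerate}[(1)]
\item\label{uni:one} $V=V^\theta$ for a normal UCP map $\theta\colon N\to M$;
\item\label{uni:two} for each $k$, if $h=h^*\in\mathbb M_{n(k)}$ and the form $q_h(v)=\Tr(hv^*v)$ is non-negative on $V_k$, then $\Tr h\geq0$, with equality only if $q_h$ vanishes on $V_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
A normal UCP map into $M$ is a family of normal UCP maps $\theta_k\colon N\to\mathbb M_{n(k)}$, and $(V^\theta)_k=V^{\theta_k}$. A relation is spanned by its restrictions. So we may suppose that $M=\mathbb M_n$. Then $\mc B(\mathbb C^n,K)\cong K^n$, and a subspace is weak$^*$-closed exactly when it is norm closed.

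Assume \ref{uni:one}, let $(b_i)$ be Kraus operators for $\theta$, and let $q_h\geq0$ on $V$. Then $\Tr h=\sum_iq_h(b_i)\geq0$. If equality holds, then $q_h(ub_i)=q_h(b_i)=0$ for every $i$ and every unitary $u\in N'$. The null vectors of a bounded non-negative form make up a closed subspace, so $q_h$ vanishes on $V$.

Assume \ref{uni:two}, and let $\mc C$ be the convex cone of finite sums $\sum_jv_j^*v_j$ with $v_j\in V$. We claim that $1$ is in the relative interior of $\mc C$. If not, then $\{1\}$ and $\mc C$ can be properly separated, \cite[Theorem~11.3]{Rock}: there is $h=h^*$ with $\Tr(hc)\geq\Tr h$ for all $c\in\mc C$, and with strict inequality for some $c$. As $\mc C$ is a cone containing $0$, we get $q_h\geq0$ on $V$ and $\Tr h\leq0$. By \ref{uni:two}, $\Tr h=0$ and $q_h=0$ on $V$, which contradicts the strict inequality.

By Theorem~\ref{thm:relations}, or simply by taking a spanning sequence in $V$ with square-summable norms as Kraus operators, $V=V^{\theta_0}$ for some normal CP map $\theta_0$. Now $\theta_0(1)$ lies in the real linear span of $\mc C$. By the claim, $1-\epsilon\theta_0(1)=\sum_jv_j^*v_j$ for some $\epsilon>0$ and $v_j\in V$. Then $\theta(y)=\epsilon\theta_0(y)+\sum_jv_j^*yv_j$ is UCP, and $V^\theta=V$.
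\end{proof}

\section{Confusability graphs}\label{sec:graphs}

When realising a graph we are free to choose the algebra $N$. It is easier to construct its commutant, which amounts to working with the complementary channel.

\begin{definition}
A \emph{CP bimodule map over $M'$} consists of a unital $C^*$-algebra $C$, a unital $*$-homomorphism $\rho\colon M'\to C$, and a CP map $\Phi\colon C\to\mc B(H)$ such that $\Phi(\rho(a_1)c\rho(a_2))=a_1\Phi(c)a_2$ for $a_1,a_2\in M'$ and $c\in C$. No normality is assumed.
\end{definition}

\begin{proposition}\label{prop:bimodule}
Let $S$ be a quantum relation over $M$. Then $S=S^\theta$ for some normal CP (respectively, UCP) map $\theta$ into $M$ if and only if $S=[\Phi(C)]$ for some CP (respectively, UCP) bimodule map $\Phi$ over $M'$.
\end{proposition}
\begin{proof}
Given $\theta$, use (D4), take $C=\sigma(N)'$ and $\Phi(c)=v^*cv$, and apply \eqref{eq:dilation}. Conversely, write $\Phi=v^*\tau(\cdot)v$ as in Lemma~\ref{lem:cb}, so that $\tau(\rho(a))v=va$ for $a\in M'$. Let $N=\tau(C)'$ and $\theta(y)=v^*yv$. Then $\theta(y)$ commutes with $M'$, so $\theta\colon N\to M$ is a normal CP map, and $\theta(1)=\Phi(1)$. By \eqref{eq:dilation}, $S^\theta=[v^*\tau(C)''v]=[\Phi(C)]$.
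\end{proof}

For atomic algebras one can write down Kraus operators directly, using Duan's idea of a positive spanning set, \cite{Duan, Yashin}. In finite dimensions, condition \ref{at:two} below is the condition of \cite[Theorem~5.21]{Daws}.

\begin{proposition}\label{prop:atomic}
For a quantum relation $S$ over $M$, consider the conditions:
\begin{enumerate}[(1)]
\item\label{at:one} $S=S^\theta$ for a normal CP map $\theta\colon N\to M$, for some $N$;
\item\label{at:two} there is $x_0\geq0$ in $S\cap M$ such that $S$ is spanned by those $x=x^*\in S$ for which $-tx_0\leq x\leq tx_0$ for some $t>0$;
\item\label{at:three} $S$ is spanned by positive operators.
\end{enumerate}
Always \ref{at:one} implies \ref{at:two}, and \ref{at:two} implies \ref{at:three}. If $H=\bigoplus_kH_k$ is separable and $M=\bigoplus_k\mc B(H_k)$, the conditions are equivalent. In that case we may take $N\cong\mc B(\ell^2)$, and if $S$ is a quantum graph we may take $\theta$ unital.
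\end{proposition}
\begin{proof}
If \ref{at:one} holds, then \eqref{eq:dilation} gives \ref{at:two} with $x_0=\theta(1)=v^*v$. Writing $x=(tx_0+x)-tx_0$ shows that \ref{at:two} implies \ref{at:three}.

Now let $M=\bigoplus_k\mc B(H_k)$, let $z_k$ be the projection onto $H_k$, and assume \ref{at:three}. Choose positive operators $x_1,x_2,\ldots$ which span $S$ and satisfy $\sum_n\|x_n\|<\infty$. If $S$ is a quantum graph we can arrange that $\sum_nx_n=1$: take self-adjoint contractions $s_1,s_2,\ldots$ spanning $S$, and list the operators $2^{-m-1}(1\pm s_m)$. Define $b_{n,k}\colon H\to H\otimes\ell^2$ by $b_{n,k}\xi=x_n^{1/2}z_k\xi\otimes\delta_n$. These are the Kraus operators of a normal CP map $\theta\colon\mc B(H\otimes\ell^2)\to M$, with $\theta(1)=\sum_kz_k(\sum_nx_n)z_k$. By (D1), $S^\theta$ is spanned by the operators $z_kx_nz_l$, and so equals $S$.
\end{proof}

For general $M$, we adjoin one edge at a time to the trivial graph $M'$. In the next proof, $\mc F$ is a full Fock space and $\ell+\ell^*$ is an $M'$-valued semicircular element in the sense of \cite{Shl}. Regularity provides a second operator, acting at the other end of the tensors, which commutes with it. We perturb the vacuum expectation by this operator.

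\begin{lemma}\label{lem:fock}
Let $s=s^*\in\mc B(H)$ be regular from $M$ to $M$. There is a UCP bimodule map $\Phi\colon C\to\mc B(H)$ over $M'$ with $[\Phi(C)]=[M'\cup M'sM']$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:regular}, $s=s^*$ is also regular from $M'$ to $M'$. So there is a CP map $\psi\colon M'\to M'$ such that $a\mapsto\psi(a)-sas$ is CP.

Let $\rho_0$ be the identity representation of $M'$ on $\mc F_0=H$. Inductively, let $(\rho_{n+1},\mc F_{n+1},\ell_n)$ be the minimal Stinespring dilation of $\rho_n\circ\psi$. Thus $\ell_n\colon\mc F_n\to\mc F_{n+1}$ satisfies $\ell_n^*\rho_{n+1}(a)\ell_n=\rho_n(\psi(a))$, and the vectors $\rho_{n+1}(a)\ell_n\eta$ are total in $\mc F_{n+1}$. Define $R_n\colon\mc F_{n+1}\to\mc F_n$ by
\[ R_0\rho_1(a)\ell_0\eta=as\eta,\qquad
R_n\rho_{n+1}(a)\ell_n\eta=\rho_n(a)\ell_{n-1}R_{n-1}\eta\quad(n\geq1). \]
We claim that each $R_n$ is a well-defined contraction; it then clearly intertwines $\rho_{n+1}$ and $\rho_n$. For $n=0$ the claim follows from the choice of $\psi$. For the inductive step, given $a_j\in M'$ and $\eta_j\in\mc F_n$, let $(d_{jk})$ be the square root of the positive matrix $(\psi(a_j^*a_k))$ over $M'$. Then
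\begin{align*}
\Big\|\sum_k\rho_n(a_k)\ell_{n-1}R_{n-1}\eta_k\Big\|^2
&=\sum_j\Big\|R_{n-1}\sum_k\rho_n(d_{jk})\eta_k\Big\|^2\\
&\leq\sum_j\Big\|\sum_k\rho_n(d_{jk})\eta_k\Big\|^2
=\Big\|\sum_k\rho_{n+1}(a_k)\ell_n\eta_k\Big\|^2 .
\end{align*}

Let $\mc F=\bigoplus_{n\geq0}\mc F_n$ and $\rho=\bigoplus_n\rho_n$, and let $J\colon H\to\mc F$ be the inclusion of $\mc F_0$. The $\ell_n$ define an operator $\ell$ on $\mc F$ of norm at most $\|\psi(1)\|^{1/2}$. The $R_n$ define a contraction $R\in\rho(M')'$, which we take to be $0$ on $\mc F_0$. By construction,
\begin{equation}\label{eq:fock}
\rho(a)J=Ja,\quad \ell^*J=RJ=0,\quad \ell^*\rho(a)\ell=\rho(\psi(a)),\quad R\ell-\ell R=JsJ^*.
\end{equation}
Both $R\ell^*$ and $\ell^*R$ vanish on $\mc F_0$, and by \eqref{eq:fock} both send $\rho(a)\ell\eta$ to $\rho(\psi(a))R\eta$. So $R\ell^*=\ell^*R$, and therefore
\[ (R+R^*)(\ell+\ell^*)-(\ell+\ell^*)(R+R^*)=J(s-s^*)J^*=0. \]

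Let $C$ be the $C^*$-algebra generated by $\rho(M')$ and $\ell+\ell^*$. Then $D=1+\frac12(R+R^*)$ is a positive element of $C'$, and so
\[ \Phi(c)=J^*D^{1/2}cD^{1/2}J=J^*DcJ=J^*cJ+\tfrac12J^*RcJ\qquad(c\in C) \]
is a UCP bimodule map over $M'$. Let $c$ be a word in the generators. By \eqref{eq:fock}, $cJ$ is a finite sum of operators of the form
\[ W=\rho(a_0)\ell\rho(a_1)\cdots\ell\rho(a_n)J\qquad(n\geq0), \]
and such a $W$ maps $H$ into $\mc F_n$. Hence $J^*W+\frac12J^*RW$ equals $a_0$ if $n=0$, equals $\frac12a_0sa_1$ if $n=1$, and vanishes if $n\geq2$. So $\Phi(C)\subseteq[M'\cup M'sM']$. Finally, $\Phi(C)$ is an $M'$-bimodule containing $\Phi(1)=1$ and $\Phi(\ell+\ell^*)=s/2$.
\end{proof}

Call a quantum graph $S$ over $M$ \emph{finitely colourable} if there are projections $p_1,\ldots,p_m\in M$ with sum $1$ such that $p_jSp_j\subseteq M'p_j$ for each $j$. For $M=\ell^\infty(X)$ this says that the graph has finite chromatic number.

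\begin{theorem}\label{thm:graphs}
Let $M$ be any von Neumann algebra on a separable Hilbert space, and let $S$ be a quantum graph over $M$. Consider the conditions:
\begin{enumerate}[(1)]
\item\label{gr:one} $S$ is spanned by self-adjoint operators which are regular from $M$ to $M$;
\item\label{gr:two} $S$ is the confusability graph of a normal UCP map into $M$;
\item\label{gr:three} $S$ is the confusability graph of a normal CP map into $M$.
\end{enumerate}
Then \ref{gr:one} implies \ref{gr:two}, and \ref{gr:two} implies \ref{gr:three}. If $S$ is finitely colourable, the three conditions are equivalent.
\end{theorem}
\begin{proof}
Assume \ref{gr:one}, and let $s_1,s_2,\ldots$ be self-adjoint regular operators spanning $S$. Let $\Phi_n\colon C_n\to\mc B(H)$ be given by Lemma~\ref{lem:fock} for $s_n$. On the $\ell^\infty$-direct sum $C$ of the $C_n$, the formula $\Phi((c_n))=\sum_n2^{-n}\Phi_n(c_n)$ defines a UCP bimodule map with $[\Phi(C)]=S$. Proposition~\ref{prop:bimodule} gives \ref{gr:two}, which trivially implies \ref{gr:three}.

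Now let $S=S^\theta$ be finitely colourable, and use the notation of (D4). By \eqref{eq:dilation}, it is enough to show that $s=v^*cv$ is regular whenever $c=c^*\in\sigma(N)'$. Define a normal CP map $\psi\colon M'\to S$ by $\psi(a)=\|v\|^2v^*c\rho(a)cv$. As $vv^*$ commutes with $\rho(M')$, the map
\[ a\mapsto\psi(a)-sas=v^*c\,\rho(a)\big(\|v\|^2-vv^*\big)cv \]
is CP. Let $p$ be one of the projections $p_j$, with central support $z$. Multiplication by $p$ is a $*$-isomorphism $M'z\to M'p$. So there is a normal CP map $\psi_p\colon M'\to M'$ with $\psi_p(a)p=p\psi(a)p$. Then
\[ \psi_p(a)-(sp)^*a(sp)=\psi_p(a)(1-p)+p\big(\psi(a)-sas\big)p \]
is a CP function of $a$. By Proposition~\ref{prop:regular}, $sp$ is regular from $M'$ to $M'$, and so $ps$ is regular from $M$ to $M$. Hence $s=\sum_jp_js$ is regular.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We begin with two elementary obstructions. The first shows, in particular, that separability cannot be dropped from the theorem of \cite{Yashin}.

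\begin{example}\label{eg:star}
Let $I$ be an uncountable set with a distinguished point $0$. Let $S$ consist of the $T\in\mc B(\ell^2(I))$ such that $(\delta_i|T\delta_j)=0$ whenever $0,i,j$ are distinct. This is the quantum graph over $\ell^\infty(I)$ given by the star with centre $0$. We show that it is not a confusability graph.

Suppose that $S=[v^*Pv]$ for some operator $v$ and von Neumann algebra $P$, as in \eqref{eq:dilation}. The subspaces $Pv\delta_i$, for $i\neq0$, are then mutually orthogonal. So the vector $v\delta_0$ is orthogonal to all but countably many of them. Thus there is $i\neq0$ with $(\delta_0|T\delta_i)=0$ for all $T\in S$, which is false.
\end{example}

\begin{example}\label{eg:masa}
Let $B=L^\infty[0,1]$ act on $H=L^2[0,1]$. Then $B=B'$ is a quantum relation from $B$ to $\mc B(H)$, and we show that it is not regular. Suppose that $\theta\colon\mc B(H)\to B$ is normal and CP, with $V^\theta\subseteq B$. Its Kraus operators $b_i$ lie in $B$, so are normal operators. For $\xi\in H$,
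\[ \Tr\theta(\rankone{\xi}{\xi})=\sum_i\|b_i^*\xi\|^2=\sum_i\|b_i\xi\|^2<\infty. \]
As $B$ contains no non-zero compact operator, $\theta(\rankone{\xi}{\xi})=0$. By normality $\theta=0$, and Theorem~\ref{thm:relations}\ref{rel:one} applies.
\end{example}

\subsection{Failure of synthesis}

Let $G$ be a second countable locally compact abelian group, with regular representation $\lambda$ on $H=L^2(G)$. Put $B=\lambda(G)''$, so that $B=B'$. For a finite real Borel measure $\mu$ on $G$ which is invariant under inversion, define
\[ \Psi_\mu(T)=\int_G\lambda_xT\lambda_x^*\,d\mu(x)\qquad(T\in\mc B(H)). \]
This is a weak$^*$-continuous $B$-bimodule map which preserves adjoints.

\begin{lemma}\label{lem:ascent}
Let $V$ be a quantum relation over $B$ with $\Psi_\mu^2(V)=\{0\}$ and $\Psi_\mu(V)\neq\{0\}$. Then $V$ is not regular. Nor is any quantum relation over $B\oplus B$ which has $V$ as its upper right corner.
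\end{lemma}
\begin{proof}
Let $b\in V$ be regular, and write $b=w^*v$ as in Proposition~\ref{prop:regular}, with $\rho(B)wH$ total. The operator $F=\int\sigma(\lambda_x)\rho(\lambda_x^*)\,d\mu(x)$ is self-adjoint and commutes with $\sigma(B)$ and $\rho(B)$. We have $\Psi_\mu(b)=w^*Fv$ and $\Psi_\mu^2(b)=w^*F^2v$. For $a\in B$ it follows that $w^*\rho(a)F^2v=\Psi_\mu^2(b)a=0$. By totality $F^2v=0$. Then $(Fv)^*Fv=0$, and so $\Psi_\mu(b)=0$. Thus the regular elements of $V$ lie in the weak$^*$-closed space $\ker\Psi_\mu$, and cannot span $V$.

A corner of a regular operator $b$ over $B\oplus B$ is regular over $B$, as one sees by restricting $u_b$ to a direct summand $B\otimes_{\max}B$. This gives the second claim.
\end{proof}

The next example is the Fourier transform of Schwartz's example of the sphere in $\mathbb R^3$, \cite{Schwartz}; compare \cite{Arveson}.

\begin{example}\label{eg:sphere}
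Let $G=\mathbb R^3$, so that $B\cong B\oplus B\cong L^\infty[0,1]$. Let $\mu$ be normalised surface measure on the sphere of radius $\pi$ about $0$. If $g$ is a continuous odd function on $\mathbb R$ with $g(r)/r$ bounded, let $T_g$ be multiplication by $g(|x|)/|x|$. For $|x|=r>0$,
\[ \int\frac{g(|x-y|)}{|x-y|}\,d\mu(y)=\frac1{2\pi r}\int_{|r-\pi|}^{r+\pi}g(t)\,dt=\frac1{2\pi r}\int_{r-\pi}^{r+\pi}g(t)\,dt. \]
So $\Psi_\mu(T_g)=T_{\tilde g}$, where $\tilde g(r)$ is the mean of $g$ over $[r-\pi,r+\pi]$. If $g(r)=r\cos r$ then $\tilde g=-\sin$, and if $g=\sin$ then $\tilde g=0$. Thus multiplication by $\cos|x|$ lies in the quantum relation $V=\ker\Psi_\mu^2$, but not in $\ker\Psi_\mu$.

By Lemma~\ref{lem:ascent}, $V$ is not regular, and neither is the quantum graph
\[ S=\begin{pmatrix}B&V\\V&B\end{pmatrix} \]
over $B\oplus B$. This graph is coloured by $1\oplus0$ and $0\oplus1$. By Theorem~\ref{thm:graphs}, it is not the confusability graph of any normal CP map into $B\oplus B$, whatever the domain.
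\end{example}

One might now expect every confusability graph to be regular, at least over a commutative algebra. This is false, so the colouring hypothesis in Theorem~\ref{thm:graphs} cannot be removed. The construction follows Malliavin's method, \cite{Malliavin}. It is not needed in Section~\ref{sec:main}.

\begin{proposition}\label{prop:malliavin}
Over an algebra isomorphic to $L^\infty[0,1]$, there is a quantum graph which is the confusability graph of a normal UCP map but is not regular.
\end{proposition}
\begin{proof}
Let $G=\bigoplus_{j\geq1}\mathbb Z/2\mathbb Z$, so that again $B\oplus B\cong L^\infty[0,1]$. Let $\alpha_j$ be the automorphism of $\mc B(H)$ implemented by translation by the $j$th generator. The $\alpha_j$ are commuting $B$-bimodule maps with $\alpha_j^2=\id$. Put
\[ \Delta=\sum_{j\geq1}j^{-2}\alpha_j,\qquad \Gamma_n=\prod_{j=1}^n\tfrac12(\id+i\alpha_j). \]
Let $\Gamma$ be the point-weak$^*$ limit of the complete contractions $\Gamma_n$ along a free ultrafilter; it is a $B$-bimodule map. Let $T$ be multiplication by $(-i)^{|x|}$, where $|x|$ is the number of non-zero coordinates of $x\in G$. Then $(\delta_0|\Gamma_n(T)\delta_0)=1$ for all $n$, and so $\Gamma\neq0$.

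For real $t$,
\[ e^{it\alpha_j}\tfrac12(\id+i\alpha_j)=\tfrac12(\cos t-\sin t)\id+\tfrac i2(\cos t+\sin t)\alpha_j, \]
which has completely bounded norm at most $m(t)=\max(|\cos t|,|\sin t|)$. Hence
\[ \|e^{it\Delta}\Gamma_n\|_\cb\leq\exp\Big(|t|\sum_{j>n}j^{-2}\Big)\prod_{j\leq n}m(t/j^2). \]
As $e^{it\Delta}$ is weak$^*$-continuous, $\|e^{it\Delta}\Gamma\|_\cb\leq\prod_jm(t/j^2)$. All the factors are at most $1$, and those with $\pi/8\leq|t|/j^2\leq3\pi/8$ are at most $\cos(\pi/8)$. So $\|e^{it\Delta}\Gamma\|_\cb=O(e^{-c\sqrt{|t|}})$ for some $c>0$.

The function $t\mapsto e^{it\Delta}\Gamma$ is continuous, integrable and non-zero, so its Fourier transform is non-zero at some $r\in\mathbb R$. Put $\Psi=\Delta-r\id$, which is of the form $\Psi_\mu$, and let
\[ \Lambda_0=\int_{\mathbb R}e^{it\Psi}\Gamma\,dt\neq0,\qquad \Lambda_1=\int_{\mathbb R}t\,e^{it\Psi}\Gamma\,dt. \]
These are completely bounded $B$-bimodule maps. Integration by parts gives $\Psi\Lambda_0=0$ and $\Psi\Lambda_1=i\Lambda_0$. So $V=[\Lambda_1(\mc B(H))]$ satisfies the hypotheses of Lemma~\ref{lem:ascent}.

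Rescale $\Lambda_1$ to be completely contractive, and write $\Lambda_1=w^*\tau(\cdot)v$ as in Lemma~\ref{lem:cb}. Then $\tau(a)v=va$ and $\tau(a)w=wa$ for $a\in B$, so $u=w\oplus v$ is a contraction with $u^*u\in B\oplus B$. On $C=\mathbb M_2(\mc B(H))\oplus(B\oplus B)$ define
\[ \Phi(c,a)=u^*(\id_{\mathbb M_2}\otimes\tau)(c)u+(1-u^*u)a. \]
With $\rho(a)=(a,a)$, this is a UCP bimodule map over $B\oplus B=(B\oplus B)'$. By Proposition~\ref{prop:bimodule}, $[\Phi(C)]$ is the confusability graph of a normal UCP map. Its upper right corner is $V$, so it is not regular.
\end{proof}

\section{Classifying the algebras}\label{sec:main}

We now move the examples to general algebras. Call $M_0$ a \emph{retract} of $M$ if there are normal UCP maps $\alpha\colon M_0\to M$ and $\beta\colon M\to M_0$ with $\beta\circ\alpha=\id$. This relation is transitive. Isomorphic algebras are retracts of each other, so the next lemma also allows us to change the Hilbert space on which an algebra acts.

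\begin{lemma}\label{lem:transport}
Let $M_0$ be a retract of $M$, through maps $\alpha$ and $\beta$.
\begin{enumerate}[(1)]
\item\label{tr:one} Let $N_0$ be a retract of $N$. If every quantum relation from $M$ to $N$ is regular, then so is every quantum relation from $M_0$ to $N_0$.
\item\label{tr:two} Let $S$ be a quantum relation over $M_0$, and let $\tilde S=V^{\alpha*}\circ S\circ V^\alpha$. If $S$ is a quantum graph, or is spanned by positive operators, then the same holds for $\tilde S$. If $\tilde S=S^\theta$, then $S=S^{\beta\circ\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D2), $V^\alpha\circ V^\beta=M_0'$. For \ref{tr:one}, let $\alpha_1,\beta_1$ be the maps for $N_0$, and let $U$ be a relation from $M_0$ to $N_0$. By Theorem~\ref{thm:relations}, $V=V^{\beta_1}\circ U\circ V^\alpha$ is spanned by relations $V^{\theta_j}$. Then $U=V^{\alpha_1}\circ V\circ V^\beta$ is spanned by the relations $V^{\beta\circ\theta_j\circ\alpha_1}$, and so is regular.

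For \ref{tr:two}, if $S$ is a quantum graph then $\tilde S$ is self-adjoint, and it contains $S^\alpha$, which contains $\alpha(1)=1$. If $S$ is spanned by positive operators $x$, then by polarisation $\tilde S$ is spanned by the operators $b^*xb$ with $b\in V^\alpha$. Finally, if $\tilde S=S^\theta$ then $S^{\beta\circ\theta}=V^{\beta*}\circ\tilde S\circ V^\beta=M_0'\circ S\circ M_0'=S$.
\end{proof}

\begin{lemma}\label{lem:retracts}
Let $M$ be a von Neumann algebra.
\begin{enumerate}[(1)]
\item If $M$ is not atomic, then $L^\infty[0,1]$ is a retract of $M$.
\item If $M$ is atomic but not a direct sum of matrix algebras, then $\mc B(\ell^2)$ is a retract of $M$.
\item If $M$ is not $\sigma$-finite, then $\ell^\infty(I)$ is a retract of $M$ for some uncountable set $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-zero corner $pMp$ is a retract: choose a normal state $\omega$ on it, and put $\alpha(x)=x+\omega(x)(1-p)$ and $\beta(x)=pxp$. This proves (2).

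For (1), there is a non-zero projection which dominates no minimal projection. Passing to the support of a normal state below it, we may suppose that $M$ is diffuse and $\sigma$-finite. Such an algebra has a faithful normal state whose centraliser is diffuse; this is \cite[Lemma~2.1]{HU}, which rests on \cite[Theorem~11.1]{HS}. The state is a faithful trace on its centraliser, which therefore contains a unital von Neumann subalgebra isomorphic to $L^\infty[0,1]$. This subalgebra is fixed by the modular group, so it is the range of a normal conditional expectation, \cite[Theorem~IX.4.2]{TakesakiII}.

For (3), take uncountably many orthogonal non-zero projections $(p_i)_{i\in I}$ with sum $1$, and normal states $\omega_i$ with $\omega_i(p_i)=1$. Put $\alpha(f)=\sum_if(i)p_i$ and $\beta(x)=(\omega_i(x))_{i\in I}$.
\end{proof}

\begin{theorem}\label{thm:full}
For von Neumann algebras $M$ and $N$, the following are equivalent:
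\begin{enumerate}[(1)]
\item\label{fu:one} every quantum relation from $M$ to $N$ is regular;
\item\label{fu:two} $M$ is atomic, or $N$ is a direct sum of matrix algebras.
\end{enumerate}
If $H$ and $K$ are separable, these hold if and only if every quantum relation from $M$ to $N$ equals $V^\theta$ for a normal CP map $\theta\colon N\to M$.
\end{theorem}
\begin{proof}
Suppose that \ref{fu:two} fails. By Lemma~\ref{lem:retracts}, $L^\infty[0,1]$ is a retract of $M$, and either $L^\infty[0,1]$ or $\mc B(\ell^2)$ is a retract of $N$. Examples~\ref{eg:sphere} and~\ref{eg:masa} give non-regular relations in these two cases. By Lemma~\ref{lem:transport}\ref{tr:one}, \ref{fu:one} fails.

Suppose that $M$ is atomic. We may assume that $M=\bigoplus_k\mc B(H_k)$ on $\bigoplus_kH_k$, with minimal central projections $z_k$. Any relation is spanned by its elements $b$ such that $b=bz_k$ for some $k$. For such $b$ we have $b^*Nb\subseteq M$, so $b$ is regular by Proposition~\ref{prop:regular}\ref{reg:three}.

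Suppose that $N$ is a direct sum of matrix algebras. We may assume that its minimal central projections have finite rank, and then any relation is spanned by finite-rank operators. If $b=\rankone{\xi}{\eta}$ with $\|\eta\|=1$, then $b^*yb=(\xi|y\xi)\rankone{\eta}{\eta}$, so Proposition~\ref{prop:regular}\ref{reg:three} holds with $\theta(y)=(\xi|y\xi)1$. Hence all finite-rank operators are regular.

The last statement follows from Theorem~\ref{thm:relations}\ref{rel:two}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}[(1)]
\item\label{ma:one} every quantum graph over $M$ is the confusability graph of a normal UCP map into $M$;
\item\label{ma:two} every quantum graph over $M$ is the confusability graph of a normal CP map into $M$;
\item\label{ma:three} the three conditions of Proposition~\ref{prop:atomic} are equivalent for every quantum relation over $M$;
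\item\label{ma:four} $M$ is isomorphic to a countable direct sum $\bigoplus_k\mc B(H_k)$ with each $H_k$ separable.
\end{enumerate}
In this case the domain of the maps can always be taken to be $\mc B(\ell^2)$.
\end{theorem}
\begin{proof}
Assume \ref{ma:four}. Proposition~\ref{prop:atomic} gives \ref{ma:one}, \ref{ma:three} and the final statement when $M$ acts on $\bigoplus_kH_k$, and Lemma~\ref{lem:transport}\ref{tr:two} transfers them to any other representation. Clearly \ref{ma:one} implies \ref{ma:two}. So does \ref{ma:three}, because a quantum graph is spanned by positive operators.

Assume \ref{ma:two}. By Lemma~\ref{lem:transport}\ref{tr:two}, every retract of $M$ also satisfies \ref{ma:two}. By Examples~\ref{eg:sphere} and~\ref{eg:star}, neither $L^\infty[0,1]$ nor any $\ell^\infty(I)$ with $I$ uncountable is a retract of $M$. Lemma~\ref{lem:retracts} now shows that $M$ is atomic and $\sigma$-finite, which is \ref{ma:four}.
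\end{proof}

\begin{remark}
A quantum graph satisfies the order condition of \cite[Theorem~5.21]{Daws} exactly as stated there, with $x_0=1$. So for each $M$ outside the class in Theorem~\ref{thm:main}, that condition fails to characterise confusability graphs, with or without passing to a dense subspace.
\end{remark}

For such $M$, Proposition~\ref{prop:bimodule} still describes all confusability graphs, but in terms of an auxiliary $C^*$-algebra. Theorem~\ref{thm:graphs} gives a criterion in terms of the elements of $S$ alone when $S$ is finitely colourable. We do not have a criterion of this second kind for all graphs, and Proposition~\ref{prop:malliavin} shows that one would have to go beyond regularity, even for $L^\infty[0,1]$.

\end{document}
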